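\documentclass{amsart}
\usepackage{amssymb,amsmath,amscd,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\smod}{\operatorname{\underline{mod}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bZ}{\mathbb{Z}}

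\begin{document}

\title[Stable equivalences for periodic algebras]
{Stable equivalences for periodic algebras of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a non-standard periodic representation-infinite algebra of
polynomial growth is stably equivalent to a standard self-injective algebra
if and only if it is not symmetric. In that case its stable category is
triangle equivalent to the stable category of its standard form. A stable
equivalence of Morita type with a standard algebra never exists. As an
application we obtain self-injective algebras which have triangle equivalent
stable categories but are not stably equivalent of Morita type.
\end{abstract}

\maketitle

\section{Introduction and the main results}

We work over an algebraically closed field $K$. Algebras are
finite-dimensional, basic and indecomposable, their modules are
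finite-dimensional right modules, and all categories and functors are
$K$-linear. The stable category $\smod A$ of a self-injective algebra $A$ is
triangulated. Two such algebras are \emph{stably equivalent} if their stable
categories are equivalent, with no condition on the triangulations. They are
\emph{stably equivalent of Morita type} if there are bimodules $M$, $N$ between
them, projective on either side, such that $M\otimes N$ and $N\otimes M$ are
the regular bimodules up to projective summands. For self-injective algebras,
each of the following relations implies the next: derived equivalence, stable
equivalence of Morita type, triangle equivalence of stable categories, stable
equivalence.

A self-injective algebra is \emph{standard} if it has a simply connected Galois
covering, and \emph{periodic} if its minimal projective bimodule resolution is
periodic. By \cite{BES1,BS}, the non-standard periodic representation-infinite
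algebras of polynomial growth are the algebras $\Lambda_1,\Lambda_2$ in
characteristic $3$ and $\Lambda_3(\lambda),\Lambda_4,\dots,\Lambda_{10}$ in
characteristic $2$ listed in \cite[Section~4]{BES2}. Each of them is a socle
deformation of a standard algebra, its \emph{standard form}.

Bia\l kowski, Erdmann and Skowro\'nski \cite[Theorem~1.1]{BES2} showed that
$HH^1$ and $HH^2$ have smaller dimension for such an algebra $\Lambda$ than for
its standard form. They deduced that $\Lambda$ is not derived equivalent to any
standard self-injective algebra \cite[Theorem~1.2]{BES2}. Earlier, Holm and
Skowro\'nski \cite{HS} had treated the symmetric algebras, and Al-Kadi
\cite{AK} had compared $\Lambda_9$ with its standard form. Zhou and Zimmermann
\cite{ZZ} extended the derived equivalence classification of the non-domestic
weakly symmetric algebras of polynomial growth to stable equivalences of Morita
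type, up to some scalar parameters, and asked about arbitrary stable
equivalences. Our main result decides when an arbitrary stable equivalence can
connect $\Lambda$ with a standard algebra.

\begin{theorem}\label{thm:main1}
Let $\Lambda$ be a non-standard periodic representation-infinite algebra of
polynomial growth, with standard form $\Lambda'$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\Lambda$ is stably equivalent to a standard self-injective algebra.
\item $\smod\Lambda$ and $\smod\Lambda'$ are equivalent as triangulated
categories.
\item $\Lambda$ is not symmetric.
\item $K$ has characteristic $2$, and $\Lambda$ is isomorphic to $\Lambda_9$ or
$\Lambda_{10}$.
\end{enumerate}
\end{theorem}

Thus for $\Lambda_1,\dots,\Lambda_8$ one may replace ``derived equivalent'' by
``stably equivalent'' in \cite[Theorem~1.2]{BES2}, while for $\Lambda_9$ and
$\Lambda_{10}$ the resulting statement is false. The remaining relation is
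settled by the next theorem, whose weakly symmetric case belongs to the
classification in \cite{ZZ}.

\begin{theorem}\label{thm:main2}
A non-standard periodic representation-infinite algebra of polynomial growth is
not stably equivalent of Morita type to any standard self-injective algebra.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $K$ have characteristic $2$ and $i\in\{9,10\}$. Then $\smod\Lambda_i$ and
$\smod\Lambda_i'$ are triangle equivalent, but $\Lambda_i$ and $\Lambda_i'$ are
not stably equivalent of Morita type, and the canonical $K$-linear dg
enhancements of the two stable categories are not quasi-equivalent.
\end{corollary}

In characteristic $2$ the algebra $\Lambda_9'$, which is the preprojective
algebra of type $\mathbb D_4$, is symmetric of period $3$, whereas $\Lambda_9$
is not symmetric and has period $6$ \cite[Section~4]{BES2}. So the triangulated
stable category of an algebra determines neither its symmetry, nor its period,
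nor the dimension of $HH^2$.

Stable equivalences between socle deformations were constructed by
Skowro\'nski and Yamagata \cite{SY} in the different setting of deforming
ideals. Other linear triangulated categories with non-unique enhancements are
given in \cite{RV,RSV}. Hu, Xi and Zhang \cite{HXZ} recently found derived
equivalences which are not given by complexes of bimodules. In that setting
some other equivalence between the same categories is given by such a complex,
whereas in Corollary~\ref{cor:main} no equivalence is of Morita type.

Our tool is a covering functor onto $\Lambda$ which is not Galois. This idea
comes from Riedtmann's work on representation-finite algebras \cite{Rie}, and
the formula for our push-down functor is modelled on Zhang's twists \cite{Zh}.
Section~\ref{sec:pre} fixes notation and quotes general results.
Section~\ref{sec:periodic} deals with graded modules over standard algebras of
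tubular type. In Sections \ref{sec:exceptional} and \ref{sec:push} we construct
the coverings and their push-down functors. The triangle equivalences are
built in Section~\ref{sec:nonsym}, and Section~\ref{sec:sym} completes the
proof of Theorem~\ref{thm:main1}. Theorem~\ref{thm:main2} and
Corollary~\ref{cor:main} are proved in Section~\ref{sec:morita}. Background
material may be found in \cite{ARS,H,Rin}.

\section{Preliminary results}\label{sec:pre}

Paths are composed from left to right and maps from right to left, and
$D=\Hom_K(-,K)$. Let $A=\bigoplus A_d$ be a $\bZ$-graded self-injective algebra
whose vertex idempotents $e_i$ have degree $0$. The degree of a homogeneous
element $a$ is written $|a|$. Let $\cG$ be the category of graded $A$-modules
and maps of degree $0$, and $\cD$ its stable category, with suspension
$[1]=\Omega^{-1}$. Then $\cG=\mod R$, where $R$ is the Galois covering of $A$
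defined by the grading. We view $R$ as the matrix algebra
$\bigoplus_{n,n'\in\bZ}R_{n,n'}$ with $R_{n,n'}=A_{n'-n}$.

Define the shift $g$ by $(gX)_n=X_{n+1}$. A morphism $X\to g^dY$ is an
$A$-linear map $X\to Y$ of degree $d$, and we compose such morphisms as maps.
We have
\[
 \underline{\Hom}_A(X,Y)=\bigoplus_{d\in\bZ}\cD(X,g^dY).
\]
Recall that $\Ext^1_\cG(X,g^kY)$ is the space of bilinear maps
$z\colon X\times A\to Y$ of degree $k$ with $z(x,ab)=z(xa,b)+z(x,a)b$
(cocycles), modulo the maps $\ell(xa)-\ell(x)a$ with $\ell$ linear of degree $k$.

For a small category $\cA$ and an $\cA$-bimodule $N$, contravariant in the
first variable, $H^n(\cA,N)$ denotes Hochschild cohomology. Thus $H^1(\cA,N)$
consists of the derivations $\partial\colon\cA(X,Y)\to N(X,Y)$ modulo the inner
derivations $f\mapsto c_Yf-fc_X$. For contravariant functors $M,M'$ from $\cA$
to vector spaces, the bar resolution gives
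\begin{equation}\label{eq:ext}
 H^n(\cA,N)=\Ext^n_\cA(M,M')\quad\text{if } N(X,Y)=\Hom_K(MY,M'X).
\end{equation}

We shall use the following known results.

\begin{theorem}\label{thm:reduction}
Let $\Lambda$ be a periodic representation-infinite algebra of polynomial
growth and $C$ a standard self-injective algebra. Any stable equivalence
between them induces an isomorphism of stable Auslander--Reiten quivers. If one
exists, then $C$ is the orbit algebra of the repetitive category $\widehat B$
of a tubular algebra $B$ by an admissible infinite cyclic group.
\end{theorem}

\begin{proof}
The first statement is \cite[X.1.9]{ARS}. By \cite{KZ}, $C$ has polynomial
growth, so by \cite{Sk} it is such an orbit algebra with $B$ tubular or tilted
of Euclidean type. The second case is impossible, since the stable
Auslander--Reiten quiver of $\Lambda$ consists of tubes.
\end{proof}

\begin{theorem}[{Rouquier \cite[Th\'eor\`eme~4.15]{Ro}}]\label{thm:rouquier}
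Self-injective algebras which are stably equivalent of Morita type have
isomorphic algebraic groups $\Out^0$, the identity components of their outer
automorphism groups.
\end{theorem}

\begin{theorem}[{Keller \cite[Theorem~1.1]{Ke}, with \cite[Theorem~A]{ELS}}]
\label{thm:keller}
For a self-injective algebra $A$, the Hochschild cohomology of the canonical dg
enhancement of $\smod A$ is the Tate--Hochschild cohomology of $A$. In degrees
$n\ge1$ it is therefore $HH^n(A)$.
\end{theorem}

\section{Periodic algebras of polynomial growth}\label{sec:periodic}

We call the grading of $A$ \emph{tubular} if $R\cong\widehat B$ for a tubular
algebra $B$, and we assume this throughout the section. The algebra $C$ of
Theorem~\ref{thm:reduction} has such a grading. We need three known facts.
\begin{enumerate}[(T1)]
\item Every $A$-module is gradable, and forgetting the grading identifies the
Auslander--Reiten quiver of $A$ with the quiver of $g$-orbits of the
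Auslander--Reiten quiver of $R$ (\cite{DS,Ga}; see \cite[Section~3]{BES2}).
\item The category $\cD$ is triangle equivalent to $D^b(\coh\bX)$ for a tubular
weighted projective line $\bX$ \cite{H,HR,GL}. An indecomposable object
$X=E[n]$, with $E$ a sheaf of slope $\mu$, has the \emph{phase}
$\phi X=(n,\mu)$ in the lexicographically ordered set
$\Pi=\bZ\times(\bQ\cup\{\infty\})$. We write $\phi X+1$ for the phase of
$X[1]$. For each $q\in\Pi$, the equivalence can be changed, preserving the
order of phases, so that the indecomposables of phase $q$ become the
indecomposable sheaves of finite length, and those with phase in $(q-1,q)$
become the indecomposable vector bundles \cite{LM}. We call this
\emph{normalizing at $q$}.
\item The inclusion $\mod B\subset\mod R$ extends to a triangle equivalence
$D^b(\mod B)\simeq\cD$ \cite{H}. There are phases $q_0<q_1$ such that all
indecomposables with phase in $(q_0,q_1)$ are $B$-modules, and each of these
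phases contains a sincere $B$-module \cite[5.2]{Rin}, \cite{HR}.
\end{enumerate}

By (T2), the direct sums of indecomposables of a fixed phase form a uniserial
abelian length category, whose blocks are tubes. Moreover, for indecomposable
$X$ and $Y$,
\begin{equation}\label{eq:phase}
 \cD(X,Y)\ne0\quad\Longrightarrow\quad\phi X\le\phi Y\le\phi X+1 .
\end{equation}
The Serre functor of $\cD$ is $\tau[1]$, and the Nakayama functor $\nu$ of $R$
induces $\tau[2]$. We say that a morphism \emph{factors through a tube} if it
factors through a direct sum of objects of that tube.

\begin{lemma}\label{lem:tubes}
\begin{enumerate}[(i)]
\item If $\phi X<q<\phi Y$, then every morphism $X\to Y$ factors through every
tube of phase $q$.
\item If $q<q'<q+1$, then there are non-zero morphisms from every tube of phase
$q$ to every tube of phase $q'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Normalize at $q$. By \eqref{eq:phase} we may assume that $X$ and $E=Y[-1]$
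are bundles. The tube consists of sheaves supported at a point $x$. For large
$n$ we have $\Ext^1(X,E(nx))=0$, so every map $X\to E[1]$ factors through
$E(nx)/E$.

(ii) Normalize at $q'$. A non-zero bundle has a simple quotient at every point.
\end{proof}

So the order of phases is determined by chains of non-zero maps between tubes.
Hence every triangle autoequivalence of $\cD$ induces an order automorphism of
$\Pi$ commuting with $q\mapsto q+1$.

\begin{lemma}\label{lem:s}
The ordered set $\Pi$ can be identified with $\bQ$ so that
$\phi(X[1])=\phi X+1$ and $\phi(gX)=\phi X+s$ for a rational number $s\ne0$.
If $\soc A\subseteq A_m$, then $s=2/m$.
\end{lemma}

\begin{proof}
The functor $\nu$ permutes the finitely many $g$-orbits of simple $R$-modules.
So $\theta=g^{-a}\nu^b$ fixes a simple module for some $a$ and some $b>0$. If
$\soc A\subseteq A_m$, then $\nu$ lowers the degree of each simple module by
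$m$, and $a=mb$. The quiver of $R$ is connected and locally finite, so a
positive power of $\theta$ fixes all simple $B$-modules. This power acts
trivially on $K_0(\cD)$. It therefore preserves slopes and fixes a phase, and
so it fixes all phases. The order automorphism group of $\Pi$ is torsion-free,
hence $g^a$ acts as $q\mapsto q+2b$.

It follows that $g$ and $[1]$ generate an infinite cyclic group of
automorphisms of $\Pi$. Choose a generator $h$ with $h^k=[1]$, $k>0$. By
Cantor's theorem, an interval $[q,hq)$ is order isomorphic to
$\bQ\cap[0,1/k)$. Extend this isomorphism so that $h$ becomes translation by
$1/k$. Then $g$ is translation by $2b/a$.
\end{proof}

We use this identification from now on. Reversing the grading if necessary, we
assume $s>0$. Then \eqref{eq:phase} gives
\begin{equation}\label{eq:rigid}
 \Ext^1_\cG(X,g^kX)=0\quad\text{for $X$ indecomposable and } k\ge1 .
\end{equation}
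Fix a $g$-stable set of representatives of the non-projective indecomposable
graded modules. For an interval $J$, let $\cD_J$ be the full subcategory of
$\cD$ formed by the representatives with phase in $J$. The next lemma is in the
spirit of Orlov's use of ample sequences \cite{Or}.

\begin{lemma}\label{lem:yoneda}
Let $0<\epsilon<1$ and $\cA=\cD_{(q-\epsilon,q]}$. Let $U,U'$ be
indecomposables with phases in $(q,q+1-\epsilon]$. Then
\[
 \cD(U,U'[n])\cong\Ext^n_\cA\big(\cD(-,U),\cD(-,U')\big)\qquad(n\ge0),
\]
and for $n=0$ the isomorphism is the natural map.
\end{lemma}

\begin{proof}
Normalize at $q$. Then $U=E[1]$ for a bundle $E$ with $\phi E\le q-\epsilon$.
For an effective divisor $Z$ on the projective line underlying $\bX$, put
$T_Z=E(Z)/E$. When $Z$ is large, $E(Z)$ and $T_Z$ are sums of objects of $\cA$.
Let $X\in\cA$. Then $\Hom(X,E)=0$ and $\varinjlim_Z\Ext^1(X,E(Z))=0$. The
latter holds by slopes if $X$ is a bundle, and because $X\to X(Z)$ is zero for
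large $Z$ if $X$ has finite length. We obtain an exact sequence of functors on
$\cA$,
\[
 0\to\varinjlim\cD(-,E(Z))\to\varinjlim\cD(-,T_Z)\to\cD(-,U)\to0 .
\]
Its first two terms are flat. The functor $\cD(-,U')$ has finite-dimensional
values, so it is the $K$-dual of a functor, and higher Ext groups from flat
functors into it vanish. Thus the required Ext groups are the cohomology of
the inverse limit of the two-term complexes $\cD(T_Z,U')\to\cD(E(Z),U')$.
By \eqref{eq:phase}, $\cD(E(Z)[1],U')=0=\cD(T_Z[-1],U')$. So each of these
complexes has kernel $\cD(U,U')$ and cokernel $\cD(U,U'[1])$, compatibly with
$Z$. Inverse limits of finite-dimensional spaces are exact, and
$\cD(U,U'[n])=0$ for $n\ge2$.
\end{proof}

\section{Exceptional periodic algebras and their coverings}
\label{sec:exceptional}

The algebras $\Lambda_1$ and $\Lambda_2$ are derived equivalent, and so are
$\Lambda_4,\dots,\Lambda_8$ \cite{BHS}. Derived equivalent self-injective
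algebras are stably equivalent \cite{Ric}. The algebras
$\Lambda_1,\dots,\Lambda_8$ are symmetric, while $\Lambda_9$ and $\Lambda_{10}$
are not \cite[Proposition~6.8]{BES1}. It is therefore enough to study the five
cases below.

From now on $\Lambda$ is one of these algebras and $A=\Lambda'$ is its standard
form. Both have the quiver indicated. The relations with $c=0$ define $A$, and
the relations with $c=1$ hold in $\Lambda$. Moreover $\dim\Lambda=\dim A$ and
$\Lambda\not\cong A$ \cite[Section~4]{BES2}. The characteristic is $3$ in the
first case and $2$ in the others. We grade $A$ by giving the arrows degree $1$,
except where degree $0$ is specified, and we attach an integer $m$ to each case.

\begin{description}
\item[$\Lambda_1$] $m=4$; arrows $\alpha\colon2\to2$, $\gamma\colon2\to1$,
$\beta\colon1\to2$;
\[ \alpha^2=\gamma\beta,\qquad \beta\alpha\gamma=c\,\beta\alpha^2\gamma. \]
\item[$\Lambda_3(\lambda)$] $\lambda\ne0,1$; $m=3$; arrows
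$\alpha\colon1\to1$, $\beta\colon2\to2$, $\sigma\colon1\to2$,
$\gamma\colon2\to1$;
\[ \alpha^2=\sigma\gamma+c\,\alpha^3,\quad \lambda\beta^2=\gamma\sigma,\quad
 \gamma\alpha=\beta\gamma,\quad \alpha\sigma=\sigma\beta. \]
\item[$\Lambda_6$] $m=3$; arrows $\alpha\colon1\to2$, $\beta\colon2\to1$,
$\gamma\colon3\to2$, and in degree $0$ the arrow $\delta\colon2\to3$;
\[ \alpha\delta\gamma\delta=0,\quad \gamma\delta\gamma\beta=0,\quad
 \alpha\beta=c\,\alpha\delta\gamma\beta,\quad \beta\alpha=(\delta\gamma)^2. \]
\item[$\Lambda_9$] $m=2$; arrows $\alpha\colon1\to4$, $\xi\colon2\to4$,
$\gamma\colon3\to4$, and in degree $0$ the arrows $\beta\colon4\to1$,
$\varepsilon\colon4\to2$, $\delta\colon4\to3$;
\[ \beta\alpha+\varepsilon\xi+\delta\gamma=0,\quad \xi\varepsilon=0,\quad
 \gamma\delta=0,\quad \alpha\beta=c\,\alpha\delta\gamma\beta. \]
\item[$\Lambda_{10}$] $m=2$; arrows $\xi\colon2\to1$, $\eta\colon2\to5$,
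$\delta\colon3\to1$, $\beta\colon3\to4$, and in degree $0$ the arrows
$\gamma\colon1\to2$, $\sigma\colon1\to3$, $\alpha\colon4\to2$,
$\mu\colon5\to3$;
\[ \mu\beta=0,\quad \alpha\eta=0,\quad \beta\alpha=\delta\gamma,\quad
 \eta\mu=\xi\sigma,\quad \sigma\delta=\gamma\xi+c\,(\sigma\delta)^2. \]
\end{description}

The following properties are read off from the quivers, the relations, and the
bases of $A$ given in \cite[Sections~5--8]{BES2}.
\begin{enumerate}[(E1)]
\item $A_d=0$ for $d>m$ and $\soc A\subseteq A_m$. The monomial with
coefficient $c$ lies in $\soc A$, and its degree exceeds that of the other
terms of its relation by one.
\item For an arrow $a\colon i\to j$, every other non-trivial path from $i$ to
$j$ has degree greater than $|a|$.
\item In any $\bZ$-grading of $A$ with homogeneous arrows, the degree of
$a\colon i\to j$ is $k|a|+n_i-n_j$, for integers $k$ and $n_i$ independent of $a$.
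\end{enumerate}
For (E3), note that no non-empty proper partial sum of a defining relation
vanishes in $A$. So the relations are homogeneous for the new grading, and the
resulting linear equations for the degrees have exactly the stated solutions.

Let $\Lambda^{\ge d}$ be the span of the paths of degree at least $d$. The
relations of $A$ hold in the associated graded algebra, so $\gr\Lambda=A$ by
dimension. In particular $\Lambda^{\ge m+1}=0$ and $\Lambda^{\ge m}=A_m$, so
that identities of degree $m$ in $A$ hold in $\Lambda$. This identification
takes $\soc A$ onto $\soc\Lambda$, and the identity on arrows gives
\begin{equation}\label{eq:socle}
 \Lambda/\soc\Lambda=A/\soc A .
\end{equation}

\begin{lemma}\label{lem:tubular}
The above grading of $A$ is tubular, and $s=2/m$.
\end{lemma}

\begin{proof}
The algebra $A$ is standard of tubular type \cite[Theorem~4.1]{BES2}, so it has
some tubular grading. This grading is a cocharacter of the algebraic group $H$
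of automorphisms fixing all $e_i$. By (E2), each $h\in H$ preserves the
filtration by our degree, and $h\mapsto\gr h$ is a retraction of $H$ onto the
subgroup $T$ of automorphisms which rescale the arrows. Its kernel is
unipotent, so the identity component of $T$ is a maximal torus. After
conjugation, the arrows are therefore homogeneous for the tubular grading, and
(E3) applies. The $n_i$ and the sign of $k$ do not affect the isomorphism class
of the covering, and its connectedness forces $k=\pm1$. Now apply
Lemma~\ref{lem:s}.
\end{proof}

The next proposition describes a covering functor $R\to\Lambda$.

\begin{proposition}\label{prop:cover}
There are linear bijections $F_n\colon A\to\Lambda$, $n\in\bZ$, such that
$F_n(e_i)=e_i$, $F_n(A_d)\subseteq\Lambda^{\ge d}$, $\gr F_n$ is the identity,
and
\[
 F_n(ab)=F_n(a)F_{n+|a|}(b)\quad\text{for homogeneous } a .
\]
\end{proposition}

\begin{proof}
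We define $F_n$ on arrows, fixing those not mentioned, and extend it to paths
by the product rule. It suffices to check that the relations of $A$ are
respected, since bijectivity follows from $\gr F_n=1$.

For $\Lambda_1$, let $u_n=e_2-\alpha$ if $3$ divides $n$, and $u_n=e_2$
otherwise. Put $F_n(\alpha)=u_n\alpha$ and $F_n(\gamma)=u_nu_{n+1}\gamma$. Then
$F_n(\alpha^2)=u_nu_{n+1}\alpha^2=F_n(\gamma\beta)$, and
\[
 F_n(\beta\alpha\gamma)=\beta\alpha u_{n+1}u_{n+2}u_{n+3}\gamma
 =\beta\alpha\gamma-\beta\alpha^2\gamma=0 .
\]

In the other cases $n+(n+1)=1$ and $n(n+1)=0$ in $K$. For $\Lambda_3(\lambda)$,
put $F_n(\alpha)=\alpha+n\alpha^2$. Then
$F_n(\alpha^2)=\alpha^2+\alpha^3=\sigma\gamma$. The remaining relations are
respected since $\alpha^2\sigma=\gamma\alpha^2=0$, these being identities of
degree $m$ in $A$.

For $\Lambda_6$, write $y=\delta\gamma$ and put $F_n(\delta)=\delta+ny\delta$,
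$F_n(\beta)=\beta+y\beta$. Then $F_n(\alpha\beta)=0$ and
$F_n(y^2)=y^2+y^3=F_n(\beta\alpha)$. The other two relations are respected
since $\alpha y^k\delta=\gamma y^k\beta=0$ for $k\ge1$.

For $\Lambda_9$, write $y=\delta\gamma$ and put $F_n(\alpha)=\alpha+n\alpha y$,
$F_n(\beta)=\beta+ny\beta$. Then $F_n(\alpha\beta)=\alpha\beta+\alpha y\beta=0$
and $F_n(\beta\alpha)=\beta\alpha+n(y\beta\alpha+\beta\alpha y)=\beta\alpha$.
Here $y\beta\alpha+\beta\alpha y=0$ is an identity of degree $m$ in $A$,
obtained by squaring $\beta\alpha+y=-\varepsilon\xi$.

For $\Lambda_{10}$, write $z=\sigma\delta$ and put
$F_n(\sigma)=\sigma+nz\sigma$, $F_n(\xi)=\xi+(n+1)\xi z$. Since
$\Lambda^{\ge3}=0$, we have $F_n(\xi\sigma)=\xi(1+(n+1)z)^2\sigma=\xi\sigma$ and
\[
 F_n(\gamma\xi)=(z+z^2)(1+(n+1)z)=z+nz^2=F_n(\sigma\delta).\qedhere
\]
\end{proof}

\section{The push-down functor}\label{sec:push}

For $X\in\cG$, let $FX$ be the vector space $X$ with the action
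\[
 x*u=x\,F_n^{-1}(u)\qquad(x\in X_n,\ u\in\Lambda).
\]
By Proposition~\ref{prop:cover} this is a $\Lambda$-module, and morphisms of
$\cG$ are $\Lambda$-linear. So $F\colon\cG\to\mod\Lambda$ is an exact functor
which is the identity on underlying spaces and maps. The map $F_n$ identifies
$F(g^{-n}e_iA)$ with $e_i\Lambda$. Hence $F$ induces a triangle functor
\[
 F\colon\cD\to\cT:=\smod\Lambda .
\]

A linear map $X\to Y$ of graded spaces has \emph{order} $\ge d$ if its
homogeneous components of degree less than $d$ vanish. An endomorphism $t$ is
\emph{unitriangular} if $t-1$ has order $\ge1$. Let $\Gamma$ be $\Lambda$ or
$A$, filtered by degree. A \emph{$\Gamma$-lift} of $X\in\cG$ is a
$\Gamma$-module structure on the space $X$, compatible with the filtration by
the subspaces $X_{\ge n}$, whose associated graded module is $X$. Both $FX$ and
$FgX$ are $\Lambda$-lifts of $X$.

\begin{lemma}\label{lem:lifts}
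Any two $\Gamma$-lifts of an indecomposable $X\in\cG$ are isomorphic by a
unitriangular map.
\end{lemma}

\begin{proof}
Denote the actions by $*$ and $*'$. Suppose that $t$ is unitriangular and that
$z(x,u)=t(x*u)-t(x)*'u$ maps $X_n\times\Gamma^{\ge d}$ into $X_{\ge n+d+k}$ for
all $n,d$. This holds for $t=1$ and $k=1$. Since
$z(x,uv)=z(x*u,v)+z(x,u)*'v$, the induced map $X\times A\to X$ of degree $k$ is
a cocycle. By \eqref{eq:rigid} it equals $\ell(xa)-\ell(x)a$ for some $\ell$ of
degree $k$. Replacing $t$ by $t-\ell$ increases $k$. After finitely many steps
$z=0$.
\end{proof}

A unitriangular $\Lambda$-isomorphism $t_X\colon FgX\to FX$ will be called a
\emph{transition map}. Every $X\in\cG$ has one, by Lemma~\ref{lem:lifts}
applied to its summands. As a map from the graded space $gX$ to $X$, it has
order $\ge1$. Choose transition maps, and let $t_Y^{(d)}\colon Fg^dY\to FY$ be
the composite of $d$ of them, or of $-d$ of their inverses when $d<0$. Define
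\[
 \Theta\colon\bigoplus_{d\in\bZ}\cG(X,g^dY)\to\Hom_\Lambda(FX,FY),\qquad
 \Theta\Big(\sum f_d\Big)=\sum t_Y^{(d)}f_d .
\]
Let $\cT^{\ge d}(X,Y)\subseteq\cT(FX,FY)$ consist of the classes of
$\Lambda$-linear maps of order $\ge d$.

\begin{proposition}\label{prop:theta}
\begin{enumerate}[(i)]
\item $\Theta$ is bijective, and maps $\bigoplus_{k\ge d}\cG(X,g^kY)$ onto the
$\Lambda$-linear maps of order $\ge d$. It induces a bijection
$\bigoplus_k\cD(X,g^kY)\to\cT(FX,FY)$. Taking the component of degree $d$ gives
isomorphisms
\[
 \cT^{\ge d}(X,Y)/\cT^{\ge d+1}(X,Y)\cong\cD(X,g^dY)
\]
which are compatible with composition.
\item $F$ induces a bijection from the $g$-orbits of indecomposables of $\cD$
to the indecomposables of $\cT$, and from the $g$-orbits of tubes to the
components of the stable Auslander--Reiten quiver of $\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The lowest homogeneous component of a $\Lambda$-linear map $FX\to FY$ is
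$A$-linear, and the lowest component of $\Theta(f_d)$ is $f_d$. The first claim
follows by successively subtracting such terms. Let $X\to I$ be an embedding
into a projective object of $\cG$. On both sides the stable Hom space is the
cokernel of restriction along this embedding, and $\Theta$ commutes with
restriction. This gives the other claims.

(ii) A non-projective indecomposable $X$ is annihilated by $\soc A$, and hence
$FX$ is annihilated by $\soc\Lambda$. By \eqref{eq:socle}, $FX$ is then an
$A$-lift of $X$. By Lemma~\ref{lem:lifts}, $FX\cong X$ as modules over the
algebra \eqref{eq:socle}. The Auslander--Reiten quiver of that algebra arises
from each of those of $A$ and $\Lambda$ by deleting the projective vertices.
So the claim follows from (T1).
\end{proof}

We call the image in $\cD(X,g^dY)$ of an element of $\cT^{\ge d}(X,Y)$ its
\emph{symbol}.

\begin{lemma}\label{lem:extend}
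\begin{enumerate}[(i)]
\item Let $0\to X\to Y\to Z\to0$ be exact in $\cG$, with
$\Ext^1_\cG(Z,g^kY)=0$ for $k\ge1$. Then every transition map of $X$ extends to
one of $Y$.
\item Let $P\to Y$ be surjective in $\cG$, with $P$ projective. Then every
transition map of $Y$ lifts to one of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\iota$ be the inclusion, and take any $t_Y$. The map
$\iota t_X-t_Y\iota\colon FgX\to FY$ has order $\ge2$, so it is
$\Theta(\sum_{d\ge2}f_d)$ with $f_d\colon gX\to g^dY$. By hypothesis $f_d$
extends to a map $f_d'\colon gY\to g^dY$. Add $\Theta(\sum f_d')$ to $t_Y$.

(ii) Let $\pi$ be the surjection, and take any $t_P$. The map
$t_Y\pi-\pi t_P\colon FgP\to FY$ has order $\ge2$. Since $\pi$ is onto in each
degree, lifting the images of homogeneous generators of the summands of $gP$
gives a lift $FgP\to FP$ of order $\ge2$. Add it to $t_P$.
\end{proof}

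In the next two sections $N$ denotes the bimodule $N(X,Y)=\cD(X,gY)$.

\section{Stable equivalences for the non-symmetric algebras}\label{sec:nonsym}

In this section $\Lambda$ is $\Lambda_9$ or $\Lambda_{10}$, so that $s=1$.

\begin{lemma}\label{lem:inner}
For each phase $q$, every derivation of $\cD_{\{q\}}$ with values in $N$ is inner.
\end{lemma}

\begin{proof}
Let $\cU$ be the uniserial category of objects of phase $q$. The functor
$\rho=g^{-1}\tau[1]$ restricts to an autoequivalence of $\cU$, and Serre
duality gives $N(X,Y)=D\,\cU(Y,\rho X)$.

Suppose that the derivation $\partial$ vanishes on all maps between
indecomposables of length less than $l$. Let $Y$ be indecomposable of length
$l$, with radical $\iota\colon X\to Y$ and quotient by the socle
$\pi\colon Y\to X'$. The sequence
\[
 N(Y,Y)\xrightarrow{\,c\mapsto(c\iota,-\pi c)\,}N(X,Y)\oplus N(Y,X')
 \xrightarrow{\,(a,b)\mapsto\pi a+b\iota\,}N(X,X')
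\]
is exact. Indeed, the dual statement says that maps $u\colon Y\to\rho X$ and
$v\colon X'\to\rho Y$ with $\rho(\iota)u=v\pi$ are induced by a single map
$X'\to\rho X$. This holds because $\pi$ is an epimorphism and $\rho(\iota)$ is
a monomorphism.

As $\partial(\pi\iota)=0$, there is $c_Y$ with $\partial\iota=c_Y\iota$ and
$\partial\pi=-\pi c_Y$. Subtract the inner derivation given by these $c_Y$, for
all $Y$ of length $l$, and by zero on the other objects. Among indecomposables
of length at most $l$, every non-isomorphism ending in $Y$ factors through
$\iota$, and every non-isomorphism starting in $Y$ factors through $\pi$. So
$\partial$ now vanishes on all maps between such objects. In this induction
each object is used only once, and the lemma follows.
\end{proof}

Choose the sequences $0\to X\to I_X\to X[1]\to0$, with $I_X$ projective,
compatibly with $g$. We use them, and their images under $F$, to compute
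suspensions. Then $g$ and $F$ commute with $[1]$.

\begin{proposition}\label{prop:natural}
The transition maps can be chosen so that their classes form an isomorphism
$t\colon Fg\to F$ of functors $\cD\to\cT$ with $t_{X[1]}=t_X[1]$.
\end{proposition}

\begin{proof}
Let $f\colon X\to Y$ be a non-zero morphism between indecomposables of $\cD$,
so that $\phi X\le\phi Y$. The element
\[
 \partial(f)=t_YF(gf)-F(f)t_X
\]
lies in $\cT^{\ge2}(gX,Y)$, whose filtration has the factors $\cD(X,g^kY)$,
$k\ge1$. Since $s=1$, these vanish by \eqref{eq:phase} unless $k=1$ and
$\phi X=\phi Y$. Thus any choice of transition maps is natural for maps between
different phases. On a single phase, $\partial$ is a derivation with values in
$N$. Adding elements of $\cT^{\ge2}(gX,X)=N(X,X)$ to the $t_X$ changes it by an
arbitrary inner derivation. By Lemma~\ref{lem:inner} we can arrange that
$\partial=0$ on each phase in $(0,1]$.

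For $X$ with phase in $(0,1]$ and $n\in\bZ$, define $t_{X[n]}=t_X[n]$ in $\cT$.
Lemma~\ref{lem:extend}, applied to injective envelopes and projective covers,
shows that these classes are represented by transition maps. They are natural
on every phase, hence on all indecomposables, and we extend them additively.
\end{proof}

By (T1), we may take the graded modules as the objects of $\smod A$. With $t$
as in Proposition~\ref{prop:natural}, define
\[
 \Phi\colon\smod A\to\smod\Lambda,\qquad \Phi X=FX,\qquad\Phi(f)=\Theta(f).
\]
For $f\in\cD(X,g^dY)$ and $f'\in\cD(Y,g^eZ)$, naturality gives
\[
 t_Z^{(e)}F(f')\,t_Y^{(d)}F(f)=t_Z^{(d+e)}F\big(g^d(f')f\big).
\]
So $\Phi$ is a functor. It is an equivalence by Proposition~\ref{prop:theta},
and it commutes with $[1]$ because $t$ does.

\begin{proposition}\label{prop:exact}
The functor $\Phi$ is a triangle equivalence.
\end{proposition}

\begin{proof}
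A distinguished triangle is determined up to isomorphism by its third map. So
it suffices to show that every morphism $u$ of $\smod A$ is isomorphic to the
third map of a distinguished triangle whose image is distinguished. We write a
bar for $g^{-1}$.

\smallskip
\emph{Step 1: a factorization of $u$.}
Let $\cH\subset\cD$ consist of the sums of indecomposables with phase in
$(0,1]$. It is a hereditary abelian category, and $g\cH=\cH[1]$. Hence
$\cD(\cH,g^d\cH)=0$ for $d\ne0,1$. We may assume that $u\colon Y\to Z$ with
$Y,Z\in\cH$. Then $u=u_0+u_1$ with $u_0\in\cD(Y,Z)$ and $u_1\in\cD(\bar Y,Z)$.

Let $i\colon I\to Y$ be the kernel of $u_0$ in $\cH$. Since $\cH$ is
hereditary, the extension $0\to I\to Y\to\operatorname{Im}u_0\to0$ is the
pull-back of an extension
\begin{equation}\label{eq:IWZ}
 0\to I\xrightarrow{\iota}W\xrightarrow{r}Z\to0 .
\end{equation}
So there is a monomorphism $j\colon Y\to W$ in $\cH$ with $\iota=ji$ and
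$u_0=rj$. Since $\cD(\cH[-1],\cH[1])=0$, the map $u_1$ extends along $\bar j$
and then lifts along $r$. Thus $u_1=-rw\bar j$ for some $w\in\cD(\bar W,W)$.
In $\smod A$ we have $w^2=0$, and therefore
\[
 u=r(1+w)^{-1}j .
\]

\emph{Step 2: graded modules and maps.}
Changing modules by projective summands, we may assume that \eqref{eq:IWZ} is
exact in $\cG$ and that $j$ is represented by a surjective module map. We may
then choose the representative of $i$ so that $\iota=ji$ in $\cG$. Choose a
representative of $w$ and a surjection $\pi\colon P\to Y$ with $P$ projective.
Let $\kappa\colon L\to P$ be the kernel of $rj\pi$. There are maps
$\kappa'\colon L\to I$ and $\pi'\colon\bar P\to Y$ with
\[
 j\pi\kappa=\iota\kappa',\qquad j\pi'=w\,\overline{j\pi}.
\]
Let $X=\{(y,x)\in Y\oplus\bar I: jy=w\bar\iota x\}$, with projections
$a\colon X\to Y$ and $b\colon X\to\bar I$. We have maps
\[
 h_0=(\pi\kappa-i\kappa',0)\colon L\to X,\qquad
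 h_1=(\pi'\bar\kappa,\bar\kappa')\colon\bar L\to X .
\]
In $\cD$, the objects $L$, $\bar I$ and $\Ker j$ lie in $\cH[-1]$, the last one
because $j$ is a monomorphism of $\cH$. So does $X$, being an extension of
$\bar I$ by $\Ker j$. Consequently
\begin{equation}\label{eq:vanish}
 \cT^{\ge2}(L,X)=0,\qquad\cT^{\ge2}(W,W)=0 .
\end{equation}

\emph{Step 3: the triangle over $\Lambda$.}
Let $v_I=t_{\bar I}\colon FI\to F\bar I$ be the chosen transition map. Since
$\cD(Z,g^kW[1])=0$ for $k\ge1$, Lemma~\ref{lem:extend} extends it to a
transition map $v_W\colon FW\to F\bar W$, and lifts the latter along $j\pi$ to
a transition map $v_P\colon FP\to F\bar P$. As $L$ is the preimage of
$\iota(I)$, the map $v_P$ restricts to a transition map $v_L$. Thus, as module
maps,
\[
 v_W\iota=\bar\iota v_I,\quad v_Wj\pi=\overline{j\pi}\,v_P,\quad
 v_P\kappa=\bar\kappa v_L,\quad v_I\kappa'=\bar\kappa'v_L .
\]
The endomorphism $\theta=1+wv_W$ of $FW$ is unitriangular, hence invertible. Put
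\[
 u'=r\theta^{-1}j,\quad f=a+iv_I^{-1}b,\quad h=h_0+h_1v_L,\quad p=\pi+\pi'v_P .
\]
We claim that the following diagram of $\Lambda$-modules is commutative with
exact rows:
\[
\begin{CD}
0@>>>FL@>\kappa>>FP@>rj\pi>>FZ@>>>0\\
@. @VhVV @VpVV @| @.\\
0@>>>FX@>f>>FY@>u'>>FZ@>>>0
\end{CD}
\]
We have $jp=\theta j\pi$, which gives the right square, and
\[
 fh=\pi\kappa-i\kappa'+\pi'\bar\kappa v_L+iv_I^{-1}\bar\kappa'v_L
   =\pi\kappa+\pi'v_P\kappa=p\kappa .
\]
The map $u'$ is surjective. From $jf=\theta\iota v_I^{-1}b$ we see that
$u'f=0$. We also see that an element of $\Ker f$ is killed by $b$, hence by
$a$, so $f$ is injective. If $u'y=0$, then $jy=\theta\iota x$ for some
$x\in I$. Then $(y-ix,v_Ix)$ lies in $X$, and $f$ maps it to $y$. This proves
the claim.

The top row gives an isomorphism $Z\cong L[1]$ in $\cD$, and the diagram shows
that
\begin{equation}\label{eq:triangle}
 FL\xrightarrow{h}FX\xrightarrow{f}FY\xrightarrow{u'}FZ\cong FL[1]
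\end{equation}
is a distinguished triangle of $\cT$.

\smallskip
\emph{Step 4: comparison.}
The computation of Step 3 also applies over $A$, with $F$ replaced by the
forgetful functor and all the maps $v$ by identities. It gives the
distinguished triangle
\[
 L\xrightarrow{h_0+h_1}X\xrightarrow{a+ib}Y\xrightarrow{u}Z\cong L[1]
\]
of $\smod A$. By the choice of $v_I$ we have $\Phi(a+ib)=f$. The maps $v_L$ and
$v_W$ need not represent $t_{\bar L}$ and $t_{\bar W}$, but they differ from
them by maps of order $\ge2$. By \eqref{eq:vanish} we still have
$\Phi(h_0+h_1)=h$ and $\Phi(1+w)=\theta$ in $\cT$, and so $\Phi(u)=u'$. Hence
$\Phi$ takes the last triangle to \eqref{eq:triangle}.
\end{proof}

\section{Stable equivalences for the symmetric algebras}\label{sec:sym}

In this section $\Lambda$ is $\Lambda_1$, $\Lambda_3(\lambda)$ or $\Lambda_6$,
so that $s\in\{\frac12,\frac23\}$. We first show that, in contrast to
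Section~\ref{sec:nonsym}, the linear category $\cD$ detects derivations of $R$.
We then show that a stable equivalence with a standard algebra would produce a
derivation which the relations of $\Lambda$ rule out.

For an $R$-bimodule $M$, let $gM$ be obtained by applying $g$ to the right
module structure. The space $H^1(R,gR)$ consists of the families
$\psi=(\psi_n)_{n\in\bZ}$ of linear maps $A\to A$ of degree $1$ with
\[
 \psi_n(e_i)=0,\qquad\psi_n(ab)=\psi_n(a)b+a\psi_{n+|a|}(b),
\]
modulo the inner families $a\mapsto ac_{n+|a|}-c_na$, where
$c_n\in\bigoplus_ie_iA_1e_i$. Given $\psi$ and an indecomposable $X$, the map
$(x,a)\mapsto x\psi_n(a)$, $x\in X_n$, is a cocycle. By \eqref{eq:rigid} there
is a linear map $\ell_X\colon X\to X$ of degree $1$ with
\begin{equation}\label{eq:ell}
 \ell_X(xa)-\ell_X(x)a=x\psi_n(a)\qquad(x\in X_n).
\end{equation}
For $f\in\cG(X,Y)$, the map $\ell_Yf-f\ell_X$ is $A$-linear. By the Leibniz
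rule it factors through a projective module if $f$ does. We obtain a derivation
$\chi(\psi)$ on the indecomposables of $\cD$ with values in $N$. It is well
defined up to inner derivations, and it is inner if $\psi$ is.

\begin{proposition}\label{prop:chi}
Let $q_0,q_1$ be as in \textup{(T3)}, and let $q_0<q-\epsilon<q<q_1$ with
$\epsilon<\frac16$. Put $\cA=\cD_{(q-\epsilon,q]}$. Then
$\chi\colon H^1(R,gR)\to H^1(\cA,N)$ is bijective.
\end{proposition}

\begin{proof}
The minimal graded complete resolution of $A$ over its self-injective
enveloping algebra gives a complete resolution $\bP_\bullet$ of the bimodule
$R$. Its terms are direct sums of bimodules $Re_x\otimes e_yR$, for vertices
$x,y$ of $R$. For an $R$-bimodule $M$, let $C(M)$ be the complex of bimodule
maps $\bP_\bullet\to M$. Its terms are products of spaces $e_xMe_y$, the
functor $C$ is exact, and $H^1C(M)=H^1(R,M)$. For $X,Y\in\cG$ we have
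$C(\Hom_K(X,Y))=\Hom_R(X\otimes_R\bP_\bullet,Y)$, so
\begin{equation}\label{eq:tate}
 H^nC(\Hom_K(X,Y))=\cD(X,Y[n])\qquad(n\in\bZ).
\end{equation}
By minimality, the multiplicity of $Re_x\otimes e_yR$ in $\bP_n$ is
$\dim\cD(S_x,S_y[n])$, where $S_x,S_y$ are the simple modules. For fixed $x,y$
it vanishes when $|n|$ is large.

\smallskip
\emph{Step 1: the projection $R\to B$ induces $H^1(R,gR)\cong H^1(R,gB)$.}
Write $R=\widehat B$ with idempotents $1_n$, so that $1_nR1_n=B_n$ is a copy of
$B=B_0$, $1_nR1_{n+1}=DB$, and the other entries vanish. The kernel of $R\to B$
is the direct sum of the ideals
\[
 J_+=\bigoplus_{n\ge1}R1_n,\qquad J_-=\bigoplus_{n\le-1}1_nR .
\]
Filter $J_+$ by the ideals $J^k=\bigoplus_{n\ge k}R1_n$. The factor
$J^k/J^{k+1}$ is $R1_k$, with $R$ acting on the right through $B_k$. Since
$B_k$ has finite global dimension, it has a finite projective bimodule
resolution. Tensoring with it resolves $R1_k$ by finite sums of bimodules
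$Re_x\otimes Y=\Hom_K(D(Re_x),Y)$. As $D(Re_x)$ is projective-injective,
\eqref{eq:tate} shows that $C(g(J^k/J^{k+1}))$ is exact. Hence all the
complexes $C(g(J_+/J^k))$ are exact. They form an inverse system with
surjective maps, whose limit is $C(gJ_+)$ because each $e_xJ^ke_y$ vanishes for
large $k$. So $C(gJ_+)$ is exact.

The same argument applies to $J_-$, filtered by the ideals
$\bigoplus_{n\le-k}1_nR$, whose factors are resolved by bimodules
$\Hom_K(X,e_yR)$. This proves Step 1.

\smallskip
\emph{Step 2: $H^1(R,gB)\cong H^1(\cA,N)$.}
By (T3), $\cA$ is a full subcategory of $\mod B$. Let $P_x$ and $I_x$ be the
indecomposable projective and injective $B$-modules at $x$. The sincere modules
of (T3) give $\phi P_x\le q_0$ and $\phi I_x\ge q_1$. Also $I_x=\tau P_x[1]$ in
$\cD$. So $\phi I_x\in(q,q+1-\epsilon]$.

Consider the $\cA$-bimodules $E_{xy}(X,Y)=\Hom_K(Xe_x,Ye_y)$, for vertices
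$x,y$ of $B$. Since $D(Xe_x)=\cD(X,I_x)$, formula \eqref{eq:ext} and
Lemma~\ref{lem:yoneda} give
\[
 H^n(\cA,E_{xy})=\Ext^n_B(I_y,I_x).
\]
Thus $E_{xy}$ is acyclic, and $H^0(\cA,E_{xy})=e_xBe_y$, acting by right
multiplication.

Now $\mathbf C(X,Y)=C(\Hom_K(X,gY))$ is a bounded complex of $\cA$-bimodules
whose terms are finite sums of the $E_{xy}$, and $H^0(\cA,-)$ takes it to
$C(gB)$. Since $\epsilon<s<1-\epsilon$, it follows from \eqref{eq:phase} and
\eqref{eq:tate} that the only cohomology of $\mathbf C$ is $N$, in degree $0$.
Let $\mathbf Z$ be the bimodule of $0$-cocycles, so
$\mathbf Z(X,Y)=\cG(X,gY)$. The part of $\mathbf C$ in degrees $\ge0$ is an
acyclic coresolution of $\mathbf Z$, whence
$H^1(R,gB)\cong H^1(\cA,\mathbf Z)$. The part in negative degrees is a finite
resolution of $\Ker(\mathbf Z\to N)$ by acyclic bimodules. So this kernel is
acyclic, and $H^1(\cA,\mathbf Z)\cong H^1(\cA,N)$.

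The first of these isomorphisms is a connecting map: one writes the image of a
$1$-cocycle in $\mathbf C^1(X,X)$ as the differential of some
$\ell_X\in\mathbf C^0(X,X)$, and forms $f\mapsto\ell_Yf-f\ell_X$. So the
composite of Steps 1 and 2 is $\chi$, up to sign.
\end{proof}

A \emph{local derivation} is a family of linear maps
$\partial\colon\cD(X,Y)\to N(X,Y)$, given for indecomposables with
$\phi Y<\phi X+s$, which is a derivation on $\cD_J$ for every interval $J$ of
length less than $s$.

\begin{lemma}\label{lem:propagate}
Let $0<\epsilon<\frac16$ and $q\in\bQ$. A local derivation which is inner on
$\cD_{(q-\epsilon,q]}$ is inner on $\cD_{(q,q+\epsilon]}$.
\end{lemma}

\begin{proof}
We may assume that $\partial=0$ on $\cA=\cD_{(q-\epsilon,q]}$. Let
$Y\in\cD_{(q,q+\epsilon]}$. Then $\partial$ is a natural transformation
$\cD(-,Y)\to\cD(-,gY)$ of functors on $\cA$. Both $Y$ and $gY$ have phases in
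$(q,q+1-\epsilon]$. By Lemma~\ref{lem:yoneda}, there is $c_Y\in N(Y,Y)$ with
$\partial f=c_Yf$ for all maps $f$ from $\cA$ to $Y$. For $h\colon Y\to Y'$ in
$\cD_{(q,q+\epsilon]}$, the Leibniz rule gives
$(\partial h-c_{Y'}h+hc_Y)f=0$ for all such $f$. By Lemma~\ref{lem:yoneda}
again, $\partial h=c_{Y'}h-hc_Y$.
\end{proof}

Next we show that a part of the filtration of $\cT$ is intrinsic. Call a pair
$(X,Y)$ of indecomposables of $\cD$ \emph{adjacent} in either of two cases:
\begin{enumerate}[(a)]
\item $X$ and $Y$ lie in the same tube;
\item $FX$ and $FY$ lie in different tubes, and $\phi X<\phi Y\le\phi X+s$.
\end{enumerate}
This depends only on the tubes of $X$ and $Y$. For any $X,Y$, exactly one of
the pairs $(X,g^dY)$ is adjacent. For an adjacent pair we have
$\cT(FX,FY)=\cT^{\ge0}(X,Y)$. If $\cD(X,Y)\ne0$ and $\phi Y<\phi X+s$, then
$(X,Y)$ is adjacent.

These remarks and the next lemma use only Section~\ref{sec:periodic} and
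Proposition~\ref{prop:theta}, and are valid for every $s>0$. They therefore
apply also to any algebra with a tubular grading, with $F$ the forgetful
functor and identities as transition maps.

\begin{lemma}\label{lem:intrinsic}
Let $(X,Y)$ be adjacent and $f\in\cT(FX,FY)$. In case \textup{(a)},
$f\in\cT^{\ge1}(X,Y)$ if and only if $f$ factors through a sum of
indecomposables outside the tube of $FX$. In case \textup{(b)},
$f\in\cT^{\ge1}(X,Y)$ if and only if $f$ factors through every tube of $\cT$.
\end{lemma}

\begin{proof}
Let $f=\Theta(\sum_{d\ge1}f_d)$. By Lemma~\ref{lem:tubes}, each $f_d$ factors
through every tube with phase in $(\phi X,\phi X+s)$, and in case (b) through
every tube with phase in $(\phi X,\phi X+s]$. This gives the required
factorizations.

Conversely, suppose that $(X,Z)$ is adjacent and $\cD(Z,g^dY)=0$ for $d\le0$.
Then every composite $FX\to FZ\to FY$ lies in $\cT^{\ge1}(X,Y)$. In case (a),
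every indecomposable outside the tube of $FX$ is isomorphic to $FZ$ for such a
$Z$. In case (b), both conditions hold for all $Z$ in a tube of phase
$\phi X+s$ which contains neither $gX$ nor $Y$.
\end{proof}

Fix a transition map $t_X$ for each indecomposable $X$.

\begin{proposition}\label{prop:section}
Suppose that $\Lambda$ is stably equivalent to a standard self-injective
algebra $C$. Then there is a local derivation $\partial$ such that, for all $f$
in its domain, the symbol of $t_YF(gf)-F(f)t_X\in\cT^{\ge2}(gX,Y)$ is
$\partial(f)-\partial(gf)$.
\end{proposition}

Here $N(gX,gY)$ is identified with $N(X,Y)$ by means of $g$.

\begin{proof}
By Theorem~\ref{thm:reduction}, $C$ has a tubular grading and the equivalence
preserves tubes. Identify the objects $Fg^nX$, $n\in\bZ$, with one another
through the transition maps. Through the equivalence, identify each resulting
object with a $C$-module carrying a grading which is fixed up to shift. Two
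such modules can be shifted so as to be adjacent. Separating the maps of degree
zero from those of positive degree then gives a decomposition
\[
 \cT(FX,FY)=\cT^\circ(FX,FY)\oplus\cT^+(FX,FY).
\]
By Lemma~\ref{lem:intrinsic}, applied to both $\Lambda$ and $C$, we have
$\cT^+(FX,FY)=\cT^{\ge1}(X,Y)$ whenever $(X,Y)$ is adjacent.

For $f\in\cD(X,Y)$ with $\phi Y<\phi X+s$, let $G(f)$ be the component of
$F(f)$ in $\cT^\circ$. If $f\ne0$, then $(X,Y)$ is adjacent and $G(f)$ is the
unique element of $\cT^\circ$ with symbol $f$. The decomposition is invariant
under the transition maps, so
\begin{equation}\label{eq:invariant}
 t_YG(gf)=G(f)t_X .
\end{equation}

We claim that $G(hf)=G(h)G(f)$ for $f\colon X\to Y$ and $h\colon Y\to Z$ with
$\phi X\le\phi Y\le\phi Z<\phi X+s$. We may assume $f,h\ne0$. Let $X',Y',Z'$ be
the corresponding graded $C$-modules, shifted so that $(X',Y')$ and $(Y',Z')$
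are adjacent. It suffices to show that $(X',Z')$ is adjacent, for then
$G(h)G(f)$ lies in $\cT^\circ$ and has symbol $hf$.

This is clear if $Y$ shares a tube with $X$ or $Z$. Otherwise
$\phi X<\phi Y<\phi Z$, and $FX,FY,FZ$ lie in three different tubes. If
$(X',Z')$ were not adjacent, then $(X',g^{-1}Z')$ would be. Every map from the
tube of $FX$ to the tube of $FZ$ which factors through the tube of $FY$ would
then lie in $\cT^+$. But by Lemma~\ref{lem:tubes} there is a non-zero map in
$\cD$ from the tube of $X$ to the tube of $Z$, and it factors through the tube
of $Y$. Its image under $F$ has non-zero symbol in degree $0$, so it is not in
$\cT^+$. This proves the claim.

Let $\partial(f)$ be the symbol of $G(f)-F(f)\in\cT^{\ge1}(X,Y)$. Since $F$ and
$G$ are multiplicative, $\partial$ is a local derivation. By
\eqref{eq:invariant},
\[
 t_YF(gf)-F(f)t_X=\big(G(f)-F(f)\big)t_X-t_Y\big(G(gf)-F(gf)\big),
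\]
and it remains to take symbols.
\end{proof}

\begin{proposition}\label{prop:no}
$\Lambda$ is not stably equivalent to a standard self-injective algebra.
\end{proposition}

\begin{proof}
Let $\zeta_n$ be the component of degree $1$ of the unitriangular map
$F_n^{-1}F_{n-1}\colon A\to A$. The product rule of
Proposition~\ref{prop:cover} shows that $\zeta=(\zeta_n)$ defines a class in
$H^1(R,gR)$. Let $\ell_X$ be the component of degree $1$ of $t_X$, viewed as an
endomorphism of the space $X$. For $x\in X_n$, the $\Lambda$-linearity of $t_X$
says that $t_X(xa)=t_X(x)*F_{n-1}(a)$. Comparing components of degree $n+|a|+1$
gives \eqref{eq:ell} with $\psi=\zeta$. Hence the symbol of
$t_YF(gf)-F(f)t_X$ is $\ell_Yf-f\ell_X=\chi(\zeta)(f)$.

Suppose that the proposition is false. Take $\partial$ as in
Proposition~\ref{prop:section}, and $\cA$ as in Proposition~\ref{prop:chi} with
$s/\epsilon$ an integer. By surjectivity of $\chi$, there is $\psi$ such that
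$\partial-\chi(\psi)$ is inner on $\cA$. Applying Lemma~\ref{lem:propagate}
$s/\epsilon$ times, we find that it is also inner on $g\cA$. The derivation
$f\mapsto\chi(\psi)(gf)$ corresponds to the family $(\psi_{n-1})_n$. So
Proposition~\ref{prop:section} and injectivity of $\chi$ show that the family
$\zeta_n-\psi_n+\psi_{n-1}$ is inner. Every sequence $(c_n)_{n\in\bZ}$ has the
form $(c_n'-c_{n-1}')$. After changing $\psi$ by an inner family we therefore
have
\[
 \zeta_n=\psi_n-\psi_{n-1}.
\]

For homogeneous $a\in A$, this means that the class $\tilde a$ of
$F_n(a+\psi_n(a))$ modulo $\Lambda^{\ge|a|+2}$ does not depend on $n$. The
product rules for $F_n$ and $\psi_n$ give
$\tilde a\tilde b\equiv\widetilde{ab}$ modulo $\Lambda^{\ge|a|+|b|+2}$. So the
elements $\tilde a$, for the arrows $a$, satisfy each defining relation of $A$
of degree $d$ modulo $\Lambda^{\ge d+2}$. For each arrow $a\colon i\to j$ the
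space $e_iA_{|a|+1}e_j$ is one-dimensional. Hence these elements have the
following forms, with scalars $x_k$.

For $\Lambda_1$ we have $\tilde\alpha=\alpha+x_1\alpha^2$,
$\tilde\beta=\beta+x_2\beta\alpha$, $\tilde\gamma=\gamma+x_3\alpha\gamma$, and
\[
 \tilde\alpha^2-\tilde\gamma\tilde\beta\equiv(2x_1-x_2-x_3)\alpha^3,\qquad
 \tilde\beta\tilde\alpha\tilde\gamma\equiv(1+x_1+x_2+x_3)\beta\alpha^2\gamma .
\]
Both coefficients must vanish, but their sum is $1$ in characteristic $3$.

For $\Lambda_3(\lambda)$ we have $\tilde\alpha=\alpha+x_1\alpha^2$,
$\tilde\beta=\beta+x_2\beta^2$, $\tilde\sigma=\sigma+x_3\sigma\beta$,
$\tilde\gamma=\gamma+x_4\gamma\alpha$, and
\[
 \tilde\alpha^2-\tilde\sigma\tilde\gamma\equiv(1+2x_1-x_3-x_4)\alpha^3,\qquad
 \lambda\tilde\beta^2-\tilde\gamma\tilde\sigma\equiv(2x_2-x_3-x_4)\lambda\beta^3 .
\]

For $\Lambda_6$, with $y=\delta\gamma$, we have
$\tilde\alpha=\alpha+x_1\alpha y$, $\tilde\beta=\beta+x_2y\beta$,
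$\tilde\delta=\delta+x_3y\delta$, $\tilde\gamma=\gamma+x_4\gamma y$, and
\[
 \tilde\alpha\tilde\beta\equiv(1+x_1+x_2)\alpha y\beta,\qquad
 \tilde\beta\tilde\alpha-(\tilde\delta\tilde\gamma)^2
 \equiv(x_1+x_2-2x_3-2x_4)y^3 .
\]
In each of the last two cases the coefficients in parentheses differ by $1$ in
characteristic $2$. We reach a contradiction in all three cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
The equivalence of (iii) and (iv) was recalled at the beginning of
Section~\ref{sec:exceptional}. By Proposition~\ref{prop:exact}, (iv) implies
(ii), and (ii) clearly implies (i). Each of $\Lambda_1,\dots,\Lambda_8$ is
stably equivalent to $\Lambda_1$, $\Lambda_3(\lambda)$ or $\Lambda_6$. So (i)
implies (iv) by Proposition~\ref{prop:no}.
\end{proof}

\section{Stable equivalences of Morita type}\label{sec:morita}

\begin{proposition}\label{prop:torus}
Let $\Lambda$ be one of the five algebras of Section~\ref{sec:exceptional}, and
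let $C$ be an algebra with a tubular grading. Then $\Out^0(C)$ contains a
non-trivial torus, and $\Out^0(\Lambda)$ does not.
\end{proposition}

\begin{proof}
The grading of $C$ gives a homomorphism $K^*\to\Out^0(C)$. An inner
automorphism fixing the vertex idempotents multiplies an arrow $i\to j$ by
$u_i/u_j$, modulo the square of the radical, for certain scalars $u_i$. If the
homomorphism were trivial, every closed walk in the quiver would therefore have
degree $0$. The covering would then be disconnected, which it is not.

Let $H$ be the group of automorphisms of $\Lambda$ fixing all $e_i$. Its
identity component maps onto $\Out^0(\Lambda)$, and a maximal torus maps onto a
maximal torus. So it suffices to show that every cocharacter
$h\colon K^*\to H$ consists of inner automorphisms. By (E2), $h$ preserves the
filtration of $\Lambda$ and induces a grading of $A=\gr\Lambda$ with
homogeneous arrows. Let $k$ and $n_i$ be as in (E3). Conjugation by the
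elements $\sum_i u_ie_i$ is central in $H$. Multiplying $h$ by a cocharacter of
this kind, we may assume that all $n_i$ vanish. Then $h$ acts on
$\Lambda^{\ge d}/\Lambda^{\ge d+1}$ with weight $kd$. If $k\ne0$, its weight
spaces form an algebra grading which splits the filtration, and
$\Lambda\cong A$. This is false. Hence $k=0$ and $h$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Suppose that such an algebra $\Lambda$ is stably equivalent of Morita type to a
standard self-injective algebra $C$. Then $\Lambda$ is $\Lambda_9$ or
$\Lambda_{10}$ by Theorem~\ref{thm:main1}, and $C$ has a tubular grading by
Theorem~\ref{thm:reduction}. Now Proposition~\ref{prop:torus} contradicts
Theorem~\ref{thm:rouquier}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The first two assertions follow from Theorems \ref{thm:main1} and
\ref{thm:main2}. Quasi-equivalent dg categories have isomorphic Hochschild
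cohomology. So the last assertion follows from Theorem~\ref{thm:keller} and the
inequality $\dim HH^2(\Lambda_i)<\dim HH^2(\Lambda_i')$ of
\cite[Theorem~1.1]{BES2}.
\end{proof}

\end{document}
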